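\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\nm}[1]{[\![#1]\!]}

\begin{document}

\title{Optimal spectral conditions for plurality consensus\\ in regular expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In two-sample voting (2-Choices) and three-sample voting (3-Majority), every vertex of a graph repeatedly revises its opinion after consulting two or three random neighbours. When there are many opinions, one would like the initially largest to win, even if it is far from a majority.

Let $A_1$ and $A_2$ be the sizes of the two largest opinions on a regular $n$-vertex graph with absolute second eigenvalue $\lambda$. Cooper, Radzik, Rivera and Shiraga proved that under either protocol the largest opinion wins with high probability if $A_1-A_2\ge Cn\max\{\sqrt{(\log n)/A_1},\lambda\}$. Later work reduced the first term, but only on the complete graph.

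In this paper we reduce both terms on all regular expanders, with the same running time. We show that it suffices for $A_1-A_2$ to exceed a constant multiple of
\[
\max\Bigl\{\sqrt{A_1\log n},\ \lambda\sqrt{nA_1},\ \lambda^2n^2/A_1\Bigr\}
\quad\text{or}\quad
\max\Bigl\{\sqrt{n\log n},\ \lambda^2\sqrt{nA_1}\Bigr\},
\]
for two samples and three samples respectively. We also show that every term involving $\lambda$ is best possible up to a constant factor. The two protocols therefore behave differently on expanders. Two samples can select an opinion held by a fraction of order $\lambda$ of the vertices, and three samples can select one held by a fraction of order $\lambda^4$.
\end{abstract}

\section{Introduction}

A network whose nodes hold conflicting opinions can try to agree by letting each node repeatedly consult a few of its neighbours. Such {\em voting processes} need almost no memory or coordination, and they serve both as distributed algorithms and as models of opinion formation. One asks how long agreement takes and which opinion is agreed upon. In {\em plurality consensus} there are $k$ opinions, possibly all small, and the largest of them should win.

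The simplest process is pull voting, where each vertex copies one random neighbour. It does not solve this problem. On a regular graph an opinion wins with probability equal to its initial share~\cite{HP}, and on regular expanders the process can take order $n$ rounds~\cite{CEOR}.

We study two synchronous protocols which use larger samples, drawn uniformly and with replacement from the neighbours of a vertex. In {\em two-sample voting} the vertex takes two samples. It adopts their opinion if they agree, and otherwise does not change. In {\em three-sample voting} it takes three samples. It adopts the opinion of the last two if they agree, and otherwise the opinion of the first. This is the majority rule, with ties resolved by the first sample.

Let $A_1\ge A_2\ge\dots\ge A_k$ be the initial sizes of the opinions. Let $\lambda$ be the second largest absolute value of an eigenvalue of the transition matrix $P$ of the random walk on the graph. For $k=2$ on regular graphs, Cooper, Els\"asser and Radzik~\cite{CER} analysed two-sample voting with an initial difference of order $\lambda n$. This was reduced to order $\lambda^2n$ in~\cite{CERRS}. Shimizu and Shiraga~\cite{SS20} proved that order $\max\{\lambda^2n,\sqrt{n\log n}\}$ suffices for a class of two-party protocols which includes both of ours.

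For $k\ge3$ most work concerns the complete graph, beginning with Becchetti et al.~\cite{BCNPST}; see also~\cite{EFKMT,GL,CMRSS}. Shimizu and Shiraga~\cite{SS25} showed that a difference of order $\sqrt{A_1\log n}$ suffices for two samples, and $\sqrt{n\log n}$ for three, provided $\sum_iA_i^2$ is large enough. D'Archivio~\cite{DA} weakened this proviso to $A_1=\omega(\log^2n)$ and $A_1=\omega(\sqrt n\log n)$ respectively. For three or more samples it was removed by d'Amore et al.~\cite{DRSSV}.

For $k\ge3$ on expanders, the best result we know of is still that of Cooper, Radzik, Rivera and Shiraga~\cite{CRRS}. They proved that on a regular graph, under either protocol, the largest opinion wins with probability at least $1-1/n$ if
\begin{equation}\label{eq:old}
A_1-A_2\ \ge\ Cn\max\Bigl\{\sqrt{(\log n)/A_1},\ \lambda\Bigr\}.
\end{equation}

\subsection{Our contributions}

We determine the correct dependence on $\lambda$ for each protocol. We also bring the other term of~\eqref{eq:old} down to the value known for the complete graph. Graphs have no multiple edges but may have loops, so the complete graph with loops is the case $\lambda=0$. Throughout, $C$ is a sufficiently large absolute constant.

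\begin{theorem}\label{thm:two}
Let $G$ be a regular $n$-vertex graph, and suppose that
\[
A_1-A_2\ \ge\ C\max\Bigl\{\sqrt{A_1\log n},\ \ \lambda\sqrt{nA_1},\ \ \lambda^2n^2/A_1\Bigr\}.
\]
Then with probability at least $1-1/n$, two-sample voting reaches consensus on the largest initial opinion within
\begin{equation}\label{eq:time}
O\Bigl(\frac{n}{A_1}\log\frac{2A_1}{A_1-A_2}+\log n\Bigr)
\end{equation}
rounds.
\end{theorem}

\begin{theorem}\label{thm:three}
The same conclusion holds for three-sample voting on a regular $n$-vertex graph if
\[
A_1-A_2\ \ge\ C\max\Bigl\{\sqrt{n\log n},\ \ \lambda^2\sqrt{nA_1}\Bigr\}.
\]
\end{theorem}

Condition~\eqref{eq:old} forces $A_1\ge C\lambda n$, so it implies both of these hypotheses. The bound~\eqref{eq:time} is the running time of~\cite{CRRS}, written with a factor $2$ to keep the logarithm away from zero. For $\lambda=0$, Theorem~\ref{thm:three} gives the three-sample condition of~\cite{DRSSV}. Theorem~\ref{thm:two} gives the two-sample condition of~\cite{DA}, without the assumption $A_1=\omega(\log^2n)$.

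None of the three terms involving $\lambda$ can be reduced.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. Fix $\alpha_*,\lambda_*\in(0,1)$, and put
\[
\Theta_*=\max\{\lambda_*\sqrt{\alpha_*},\ \lambda_*^2/\alpha_*\}\ \text{ for two samples},\qquad
\Theta_*=\lambda_*^2\sqrt{\alpha_*}\ \text{ for three samples}.
\]
For infinitely many $n$ there are a regular $n$-vertex graph with $\lambda\le\lambda_*$ and an initial configuration with
\[
c\alpha_*n\le A_1\le\alpha_*n,\qquad A_1-A_2\ge cn\min\{\alpha_*,\Theta_*\},
\]
from which the largest opinion wins with probability at most $2/3$.
\end{theorem}

Taking $\alpha_*=\lambda_*$ small gives a graph and a configuration on which three-sample voting selects the largest opinion with high probability, while two-sample voting fails with probability at least $1/3$. The theorem also shows that the two-party bound $\lambda^2n$ of~\cite{CERRS} does not extend to two-sample voting with many opinions. The graphs in Theorem~\ref{thm:lower} are dense, and particular expanders may allow smaller differences. We prove no lower bound for the terms involving $\log n$.

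Since $A_1\ge n/k$, Theorems~\ref{thm:two} and~\ref{thm:three} give the following.

\begin{corollary}\label{cor}
Suppose that $A_2\le(1-\varepsilon)A_1$. With probability at least $1-1/n$ the largest opinion wins within $O(k\log(2/\varepsilon)+\log n)$ rounds, provided that
\begin{align*}
\varepsilon&\ge C\max\bigl\{\sqrt{k(\log n)/n},\ \lambda\sqrt k,\ \lambda^2k^2\bigr\}&&\text{for two samples},\\
\varepsilon&\ge C\max\bigl\{k\sqrt{(\log n)/n},\ \lambda^2\sqrt k\bigr\}&&\text{for three samples}.
\end{align*}
\end{corollary}

The corresponding consequence of~\eqref{eq:old} needs $\varepsilon\ge C\max\{\sqrt{k^3(\log n)/n},\lambda k\}$. Consider a random $d$-regular graph with $d$ a large constant, where $\lambda=O(1/\sqrt d)$ with probability tending to one~\cite{F}. For fixed $\varepsilon$, condition~\eqref{eq:old} covers order $\sqrt d$ opinions, whereas Corollary~\ref{cor} covers order $d^2$ opinions with three samples.

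In $\ell$-extended two-sample voting~\cite{CERRS,CRRS}, the samples are the endpoints of two independent random walks of length $\ell$. Our proof of Theorem~\ref{thm:two} uses only that $P$ is symmetric and stochastic, so it applies to $P^\ell$.

\begin{corollary}
Theorem~\ref{thm:two} holds for $\ell$-extended two-sample voting with $\lambda^\ell$ in place of $\lambda$.
\end{corollary}

We compare each process with the mean dynamics of the complete graph, over phases of about $n/A_1$ rounds. Controlling the fluctuations over a whole phase, instead of round by round, is an idea we take from~\cite{CMRSS,SS25}. Expanding the drift around the global opinion frequencies follows~\cite{CERRS,CRRS,SS20}. For two samples, a sharp estimate of the error in one round is then enough. For three samples it is not, because the worst one-round error is already as large as the lead we allow. The main new step, Lemma~\ref{lem:smooth}, shows that this error cannot persist. From any configuration, its expectation seven rounds later is only $O(\lambda^4A_1/n)$.

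\section{Preliminary Markov chain and concentration results}\label{sec:prelim}

We write $K$ for absolute constants, whose value may change from line to line. The hypotheses of Theorems~\ref{thm:two} and~\ref{thm:three} force $n/\log n\ge C^2$, so we may assume that $n$ is large. Also $2\le k\le n$.

Let $G$ be $d$-regular with vertex set $V$, and let $\pi(S)=|S|/n$. Write $|u|$ and $u\cdot v$ for the Euclidean norm and inner product. For $f:V\to\R^k$ let
\[
Jf=\frac1n\sum_xf(x),\qquad \|f\|_s=(J|f|^s)^{1/s},
\]
and for scalar functions let $\langle f,g\rangle=J(fg)$. We also regard $J$ as the matrix with all entries $1/n$. Matrices indexed by $V$ act on each of the $k$ coordinates separately. All estimates below remain true if $\lambda$ is replaced by a larger number in $(0,1]$.

\begin{lemma}\label{lem:spec}
For $f:V\to\R^k$ and $2\le s<\infty$,
\[
\|(P-J)f\|_2\le\lambda\|f\|_2,\qquad \|(P-J)f\|_s\le2\lambda^{2/s}\|f\|_s .
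\]
Each row of $(P-J)^l$ has Euclidean norm at most $\lambda^l$, and $1/d\le\lambda^2+1/n$.
\end{lemma}

\begin{proof}
On scalar functions $P-J$ has norm at most $\lambda$ in $L^2$ and at most $2$ in $L^\infty$. This gives the first inequality, the bound on the rows and, by the Riesz--Thorin theorem, the scalar case of the second inequality. For the vector case we use the standard Gaussian argument. Apply the scalar case to $x\mapsto Z\cdot f(x)$, where $Z$ is a standard Gaussian vector, raise it to the power $s$, and use $\E|Z\cdot v|^s=c_s|v|^s$. Finally, a row of $P-J$ has squared norm $1/d-1/n$.
\end{proof}

A {\em configuration} is a map $X$ from $V$ to the standard basis of $\R^k$. Its $i$-th coordinate is the indicator $\one_{A_i}$ of the set of vertices with opinion $i$. Define
\[
a=JX,\qquad p=PX,\qquad e=p-a=(P-J)X,\qquad m=\max_ia_i .
\]
Thus $a$ lists the global frequencies of the opinions, and $p(x)$ lists their frequencies among the neighbours of $x$. We have
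\begin{equation}\label{eq:basic}
|a|^2\le m,\qquad Je=0,\qquad \|e_i\|_2\le\lambda\sqrt{a_i},\qquad \|e\|_2\le\lambda,\qquad |e(x)|\le\sqrt2 .
\end{equation}
A superscript $(t)$ refers to the configuration after $t$ rounds.

On the complete graph, both protocols change $a_i$ in expectation by $H_i(a)$, where
\[
H_i(u)=u_i(u_i-|u|^2).
\]
Expanding this cubic gives
\begin{align}
H_i(u+v)&=H_i(u)+\nabla H_i(u)\cdot v+Q_i(u,v)-v_i|v|^2,\label{eq:expand}\\
Q_i(u,v)&=v_i^2-u_i|v|^2-2v_i(u\cdot v).\nonumber
\end{align}

We need two standard concentration estimates.

\begin{lemma}\label{lem:moment}
Let $\xi(y)$, $y\in V$, be independent random vectors with mean zero and $|\xi(y)|\le2$. For $w\in\R^V$, the variable $S=|\sum_yw_y\xi(y)|$ satisfies $(\E S^8)^{1/8}\le K|w|$.
\end{lemma}

\begin{proof}
We have $\E S\le(\E S^2)^{1/2}\le2|w|$, and changing $\xi(y)$ changes $S$ by at most $4|w_y|$. McDiarmid's inequality gives $\Prob(S\ge2|w|+z)\le\exp(-z^2/(8|w|^2))$. Now integrate over $z$.
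\end{proof}

\begin{lemma}\label{lem:mart}
Let $Z_1,\dots,Z_T$ be adapted to a filtration $(\mathcal F_t)$. Suppose that $\E(\exp(sZ_t)\mid\mathcal F_{t-1})\le\exp(s^2v)$ whenever $|s|\le1/b$. Then with probability at least $1-2n^{-5}$,
\[
\max_{t\le T}|Z_1+\dots+Z_t|\le K\bigl(\sqrt{Tv\log n}+b\log n\bigr).
\]
\end{lemma}

\begin{proof}
Put $z=5\log n$ and $s=\min\{1/b,\sqrt{z/(Tv)}\}$. The two processes $\exp(\pm s(Z_1+\dots+Z_t)-s^2vt)$ are supermartingales. By the maximal inequality, each signed sum ever exceeds $2\sqrt{Tvz}+2bz$ with probability at most $\exp(-z)$.
\end{proof}

To check the hypothesis of Lemma~\ref{lem:mart} we use the elementary bound
\begin{equation}\label{eq:mgf}
\E\exp(sY)\le\exp(s^2\,\E Y^2)\qquad\text{if }\E Y=0\text{ and }|sY|\le1 .
\end{equation}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

In two-sample voting, vertex $x$ holds opinion $i$ after one round with probability $\one_{A_i}(x)(1-|p(x)|^2)+p_i(x)^2$. Let $a'$ be the new frequency vector, and let $h=a\cdot X$. Thus $h(x)$ is the frequency of the opinion held by $x$.

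\begin{lemma}\label{lem:drift}
In two-sample voting, $\E(a_i'\mid X)=a_i+H_i(a)+r_i$, where
\begin{equation}\label{eq:r}
r_i=\|e_i\|_2^2-\langle\one_{A_i},|e|^2\rangle-2\langle\one_{A_i},(P-J)h\rangle .
\end{equation}
Moreover $|r_i|\le\lambda^2+2\lambda m^{3/2}$. The expected fraction of vertices which enter or leave opinion $i$ is at most $3m^2+3\lambda^2$.
\end{lemma}

\begin{proof}
We have $\E(a_i'\mid X)=a_i+\|p_i\|_2^2-\langle\one_{A_i},|p|^2\rangle$. Substituting
\[
\|p_i\|_2^2=a_i^2+\|e_i\|_2^2,\qquad |p|^2=|a|^2+2(P-J)h+|e|^2
\]
gives~\eqref{eq:r}. By~\eqref{eq:basic}, both $\|e_i\|_2^2$ and $\langle\one_{A_i},|e|^2\rangle$ lie in $[0,\lambda^2]$. Since $0\le h\le m$, the last inner product in~\eqref{eq:r} is at most $\lambda m\sqrt{a_i}$ in absolute value. Finally, the expected fraction entering or leaving is at most
\[
\|p_i\|_2^2+\langle\one_{A_i},|p|^2\rangle\le a_i^2+\lambda^2a_i+2a_i|a|^2+2\lambda^2\le3m^2+3\lambda^2. \qedhere
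\]
\end{proof}

A {\em phase} starts from a configuration whose largest frequency is $\alpha$, and lasts $T=\lceil1/(8\alpha)\rceil\le2/\alpha$ rounds. We count time from the start of the phase. Let $\sigma$ be the first $t$ with $m^{(t)}>2\alpha$. The phase is {\em $(\kappa,\eta)$-accurate} if
\begin{equation}\label{eq:acc}
\Bigl|a_i^{(t)}-a_i^{(0)}-\kappa\sum_{s<t}H_i(a^{(s)})\Bigr|\le\eta
\qquad\text{for all $i$ and all }t\le\min\{T,\sigma\}.
\end{equation}
Put
\[
\theta_2(\alpha)=\sqrt{\alpha(\log n)/n}+\lambda\sqrt\alpha+\lambda^2/\alpha .
\]

\begin{lemma}\label{lem:acc2}
If $\theta_2(\alpha)\le\alpha$, then a phase of two-sample voting is $(1,K\theta_2(\alpha))$-accurate with probability at least $1-n^{-2}$.
\end{lemma}

\begin{proof}
The hypothesis gives $\lambda\le\alpha$ and $(\log n)/n\le\alpha$. Fix $i$, and let $Z_t=a_i^{(t)}-\E(a_i^{(t)}\mid X^{(t-1)})$ for $t\le\sigma$, and $Z_t=0$ afterwards. The difference in~\eqref{eq:acc} equals $\sum_{s<t}r_i^{(s)}+\sum_{s\le t}Z_s$. By Lemma~\ref{lem:drift}, the first sum is at most $K(\lambda^2/\alpha+\lambda\sqrt\alpha)$ in absolute value.

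Given the past, $nZ_t$ is a sum of independent centred indicators, one for each vertex. The variance of each is at most the probability that its vertex enters or leaves opinion $i$. So the total variance is at most $15\alpha^2n$. By~\eqref{eq:mgf}, Lemma~\ref{lem:mart} applies with $v=15\alpha^2/n$ and $b=1/n$. It bounds the second sum by $K\sqrt{\alpha(\log n)/n}$. A union bound over $i$ completes the proof.
\end{proof}

The next lemma is deterministic, and we use it for both protocols. It shows that an accurate phase increases both the largest opinion and its relative lead.

\begin{lemma}\label{lem:progress}
Suppose that $a_1^{(0)}=\alpha\le3/4$, and that $a_j^{(0)}\le(1-\rho)\alpha$ for all $j\ge2$, where $0<\rho\le1/2$. If the phase is $(\kappa,\eta)$-accurate with $1/2\le\kappa\le1$ and $\eta\le2^{-12}\rho\alpha$, then
\[
a_1^{(T)}\ge(1+2^{-11}\rho)\alpha,\qquad
a_j^{(T)}\le\bigl(1-(1+2^{-14})\rho\bigr)a_1^{(T)}\quad(j\ge2).
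\]
\end{lemma}

\begin{proof}
Before time $\sigma$ we have $H_i\le4\alpha^2$. If $\sigma\le T-1$, then~\eqref{eq:acc} gives $m^{(\sigma)}\le\alpha+\eta+\alpha/2\le2\alpha$, which is impossible. So $\sigma\ge T$, and the same estimate gives $a_1^{(T)}\le\alpha+\eta+\alpha/2+4\alpha^2\le8\alpha$. Also $a_1^{(s)}\le3/4$ for all $s<T$, because either $T=1$ or $2\alpha\le1/4$.

Let $W_j=(1-\rho)a_1-a_j$ and $\zeta=\rho\alpha^2/128$. We prove by induction on $t\le T$ that
\begin{equation}\label{eq:ind}
a_1^{(t)}\ge\alpha-\eta+t\zeta,\qquad W_j^{(t)}\ge-2\eta+t\zeta\quad(j\ge2).
\end{equation}
This holds for $t=0$. Consider a time $s<T$ at which it holds, and omit the superscript. Then $a_1\ge0.9\alpha$ and $a_1-a_j=W_j+\rho a_1\ge\rho\alpha/2$. Hence
\[
2\alpha\ \ge\ a_1-|a|^2=\sum_{j\ge2}a_j(a_1-a_j)\ \ge\ \rho\alpha/8 .
\]
It follows that $H_1(a)\ge\rho\alpha^2/16$. Using $W_j\ge-2\eta$ and $W_j+a_j=(1-\rho)a_1\ge\alpha/4$, we also get
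\begin{align*}
(1-\rho)H_1(a)-H_j(a)&=W_j(a_1-|a|^2)+a_j(a_1-a_j)\\
&\ge(W_j+a_j)\rho\alpha/8-4\eta\alpha\ \ge\ \rho\alpha^2/64 .
\end{align*}
After multiplication by $\kappa$, both lower bounds are at least $\zeta$. So if~\eqref{eq:ind} holds at all times before $t$, then~\eqref{eq:acc} gives it at time $t$.

Since $T\zeta\ge2^{-10}\rho\alpha$, we obtain $a_1^{(T)}\ge\alpha+2^{-11}\rho\alpha$ and $W_j^{(T)}\ge2^{-11}\rho\alpha\ge2^{-14}\rho a_1^{(T)}$.
\end{proof}

The last stage follows the argument of~\cite{CERRS,CRRS}.

\begin{lemma}\label{lem:final}
If $a_1\ge3/4$ and $\lambda\le1/5$, then with probability at least $1-n^{-2}$ either protocol reaches consensus on opinion $1$ within $\lceil40\log n\rceil$ rounds.
\end{lemma}

\begin{proof}
Let $B=V\setminus A_1$, $\beta=\pi(B)\le1/4$ and $y=P\one_B$. Then $\|y\|_2^2\le\beta^2+\lambda^2\beta\le0.29\beta$. With two samples, the next value $\beta'$ satisfies
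\[
\E\beta'\le\langle\one_B,1-(1-y)^2\rangle+\langle1-\one_B,y^2\rangle
=\|y\|_2^2+\langle\one_B,2y(1-y)\rangle\le0.79\beta .
\]
With three samples, a vertex ends outside opinion $1$ only if two of its samples lie in $B$. So $\E\beta'\le3\|y\|_2^2\le0.87\beta$.

In both cases $\E\beta'\le0.9\beta$, and Hoeffding's inequality gives $\Prob(\beta'>1/4)\le\exp(-n/800)$. Let $t=\lceil40\log n\rceil$, and let $I$ indicate that $\beta\le1/4$ at all times before $t$. Then $\E(\beta^{(t)}I)\le0.9^t\le n^{-4}$. By Markov's inequality, $\Prob(\beta^{(t)}\ge1/n)\le n^{-3}+t\exp(-n/800)\le n^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Put $\alpha_0=A_1/n$, $\Delta=(A_1-A_2)/n$ and $\rho_0=\min\{1/2,\Delta/\alpha_0\}$. Let $\rho_{l+1}=\min\{1/2,(1+2^{-14})\rho_l\}$. We run phases until $a_1>3/4$, and write $\alpha_l$ for the value of $a_1$ at the start of phase $l$.

Let $K_0\ge1$ be the constant in Lemma~\ref{lem:acc2}. We have $\rho_0\alpha_0\ge\Delta/2$, so for large $C$ the inequality
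\[
K_0\,\theta_2(\alpha_l)\le2^{-12}\rho_l\alpha_l
\]
holds for $l=0$. Since $\theta_2(\alpha)/\alpha$ is decreasing in $\alpha$, it persists while $\alpha_l$ and $\rho_l$ do not decrease. Lemmas~\ref{lem:acc2} and~\ref{lem:progress} therefore apply to each phase in turn. Each phase fails with probability at most $n^{-2}$. If it succeeds, then $\alpha_{l+1}\ge(1+2^{-11}\rho_l)\alpha_l$, and all other frequencies are at most $(1-\rho_{l+1})\alpha_{l+1}$.

After $O(\log(1/\rho_0))$ phases, each of at most $2/\alpha_0$ rounds, we have $\rho_l=1/2$. From then on $\alpha_l$ grows geometrically, so the remaining phases take $O(1/\alpha_0)$ rounds in total. The hypothesis implies $\lambda\le1/5$, and Lemma~\ref{lem:final} finishes the process. This gives~\eqref{eq:time}. There are $O(\log n)$ phases, so the total failure probability is at most $1/n$.
\end{proof}

\section{Three-sample voting and the proof of Theorem~\ref{thm:three}}\label{sec:three}

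In three-sample voting, the new opinion of $x$ has distribution $F(p(x))$, where
\[
F_i(u)=u_i+H_i(u)=u_i(1+u_i-|u|^2).
\]
For a function $g$ of the configuration, write $\M g(X)=\E(g(X^{(1)})\mid X^{(0)}=X)$. Then $\M a_i=a_i+JH_i(p)\le2a_i$.

On a sparse graph $p(x)$ does not concentrate around $a$, even when the opinions are well mixed. We shall see that the main effect of this is to slow the drift by the factor
\[
\kappa=(1-1/d)(1-2/d),
\]
which is the same for all opinions. Accordingly we define
\[
R_i(X)=JH_i(p)-\kappa H_i(a),\qquad \theta_3(\alpha)=\sqrt{(\log n)/n}+\lambda^2\sqrt\alpha .
\]

\begin{lemma}\label{lem:acc3}
If $\theta_3(\alpha)\le\alpha$, then a phase of three-sample voting is $(\kappa,K\theta_3(\alpha))$-accurate with probability at least $1-n^{-2}$.
\end{lemma}

Theorem~\ref{thm:three} follows from this lemma exactly as Theorem~\ref{thm:two} followed from Lemma~\ref{lem:acc2}. Indeed, $\theta_3(\alpha)/\alpha$ is decreasing, and the hypothesis gives $\lambda^2\le1/C$. Hence $\lambda\le1/5$, and $\kappa\ge1/2$ by Lemma~\ref{lem:spec}.

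The rest of this section proves Lemma~\ref{lem:acc3}. Replacing $\lambda$ by $\max\{\lambda,n^{-1/4}\}$ at most doubles $\theta_3(\alpha)$. We may therefore assume that
\begin{equation}\label{eq:stand}
n^{-1/2}\le\lambda^2\le\sqrt\alpha,\qquad\text{and hence}\qquad 1/d\le2\lambda^2 .
\end{equation}

We begin with a bound valid for every configuration. By~\eqref{eq:expand} and~\eqref{eq:basic},
\begin{equation}\label{eq:one}
\begin{gathered}
JH_i(p)=H_i(a)+JQ_i(a,e)-\langle e_i,|e|^2\rangle,\\
|JQ_i(a,e)|\le2\lambda^2\bigl(a_i+|a|\sqrt{a_i}\bigr),\qquad
|\langle e_i,|e|^2\rangle|\le\lambda^2\sqrt{2a_i}.
\end{gathered}
\end{equation}
Also $(1-\kappa)|H_i(a)|\le6\lambda^2a_i$. So $|R_i|\le K\lambda^2\sqrt{a_i}$, and by Jensen's inequality
\begin{equation}\label{eq:crude}
|\M^lR_i|\le K\lambda^2\sqrt{a_i}\qquad(0\le l\le7).
\end{equation}
We can afford this error a bounded number of times in a phase, but not in every round. To do better we first compute the effect of independent noise on $H_i$.

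\begin{lemma}\label{lem:identity}
Let $X_1,\dots,X_d$ be independent random basis vectors with means $q_1,\dots,q_d$. Put $u=\frac1d\sum_yq_y$ and $v_y=q_y-u$. Then
\[
\E H_i\Bigl(\frac1d\sum_yX_y\Bigr)=\kappa H_i(u)-\frac{d-2}{d^3}\sum_yQ_i(u,v_y)-\frac2{d^3}\sum_yv_{y,i}|v_y|^2 .
\]
\end{lemma}

\begin{proof}
Let $\chi$ be the symmetrisation of the trilinear form $(u,v,w)\mapsto(\sum_ju_j)v_iw_i-u_i(v\cdot w)$. Then $\chi(w,w,w)=H_i(w)$ whenever the coordinates of $w$ sum to $1$. If the coordinates of $v$ sum to $0$, comparison with~\eqref{eq:expand} gives
\[
3\chi(u,v,v)=Q_i(u,v),\qquad \chi(v,v,v)=-v_i|v|^2 .
\]
For basis vectors $w,w'$, direct substitution gives $3\chi(w,w,w')=w_i-w_i'$.

Now $d^3H_i(\frac1d\sum_yX_y)=\sum_{x,y,z}\chi(X_x,X_y,X_z)$. The terms with a repeated index sum to $\sum_{y\ne z}(X_{y,i}-X_{z,i})=0$. By independence, the expectation is therefore the sum of $\chi(u+v_x,u+v_y,u+v_z)$ over distinct $x,y,z$.

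Expand this sum and use $\sum_yv_y=0$. The constant term is $d(d-1)(d-2)H_i(u)$, and the linear term vanishes. The quadratic term is
\[
3(d-2)\sum_{y\ne z}\chi(u,v_y,v_z)=-(d-2)\sum_yQ_i(u,v_y).
\]
By inclusion and exclusion, the cubic term is $2\sum_y\chi(v_y,v_y,v_y)$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Assume~\eqref{eq:stand}. If $X$ is any configuration with $m\le2\alpha$, then $|\M^7R_i(X)|\le K\lambda^4\alpha$ for every $i$.
\end{lemma}

\begin{proof}
Run the process from $X^{(0)}=X$. For $1\le t\le7$ put
\[
q^{(t)}=F(p^{(t-1)}),\qquad \xi^{(t)}=X^{(t)}-q^{(t)},\qquad b^{(t)}=Jq^{(t)},\qquad f^{(t)}=(P-J)q^{(t)} .
\]
Given $X^{(t-1)}$, the vectors $\xi^{(t)}(y)$ are independent with mean zero. Moreover
\[
a^{(t)}=b^{(t)}+J\xi^{(t)},\qquad e^{(t)}=f^{(t)}+(P-J)\xi^{(t)} .
\]
For a random function $Z$ on $V$, let $\nm Z_s=(\E\|Z\|_s^s)^{1/s}$. The operator bounds of Lemma~\ref{lem:spec} hold for these norms too.

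\smallskip\noindent{\em Step 1: the frequencies stay small.}
Coordinatewise we have $0\le b^{(t)}\le2a^{(t-1)}$, so $\E a_i^{(t)}=\E b_i^{(t)}\le K\alpha$. The second moment of $J\xi_i^{(t)}$ is at most $\E b_i^{(t)}/n$. Together with Lemma~\ref{lem:moment} and~\eqref{eq:stand}, this gives
\begin{equation}\label{eq:Jxi}
\nm{J\xi_i^{(t)}}_2\le K\lambda^2\sqrt\alpha\le K\alpha,\qquad \nm{J\xi^{(t)}}_4\le K\lambda^2\le K\sqrt\alpha .
\end{equation}
Initially $a_i\le2\alpha$ and $|a|\le\sqrt{2\alpha}$. By induction over the seven rounds,
\begin{equation}\label{eq:b}
\nm{b_i^{(7)}}_2\le K\alpha,\qquad \nm{b^{(7)}}_4\le K\sqrt\alpha .
\end{equation}

\smallskip\noindent{\em Step 2: the local frequencies even out.}
On the Euclidean unit ball, the first and second derivatives of $F$ are bounded by absolute constants, independent of $k$. Since $P-J$ annihilates constant functions,
\begin{equation}\label{eq:f}
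f^{(t+1)}=(P-J)\bigl(F(p^{(t)})-F(a^{(t)})\bigr).
\end{equation}
Lemmas~\ref{lem:spec} and~\ref{lem:moment} give $\nm{(P-J)^l\xi^{(t)}}_8\le K\lambda^l$. Consequently
\[
\nm{e^{(t+1)}}_8\le K\lambda^{1/4}\nm{e^{(t)}}_8+K\lambda .
\]
Starting from $\nm{e^{(0)}}_8\le2$, we obtain $\nm{e^{(t)}}_8\le K\lambda$ for $4\le t\le7$. In particular $\nm{f^{(5)}}_4\le K\lambda$.

Next write $F(p^{(t)})-F(a^{(t)})=\Lambda e^{(t)}+z$. Here $\Lambda$ is the derivative of $F$ at $a^{(t)}$, and $|z|\le K|e^{(t)}|^2$ pointwise. The matrix $\Lambda$ does not depend on the vertex, so it commutes with $P-J$. Thus
\[
f^{(t+1)}=\Lambda(P-J)f^{(t)}+\Lambda(P-J)^2\xi^{(t)}+(P-J)z .
\]
For $t=5,6$ this gives $\nm{f^{(t+1)}}_4\le K\lambda^{1/2}\nm{f^{(t)}}_4+K\lambda^2$. From now on $q,b,f,\xi$ refer to time $7$. We have shown that
\begin{equation}\label{eq:four}
\nm f_4\le K\lambda^2,\qquad \nm{q-b}_4\le2\nm{F(p^{(6)})-F(a^{(6)})}_4\le K\lambda .
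\end{equation}

\smallskip\noindent{\em Step 3: the $i$-th coordinate.}
For any configuration,
\[
F_i(p)-F_i(a)=e_i(1+p_i-|p|^2)+a_i\bigl(e_i-|p|^2+|a|^2\bigr).
\]
This is at most $3|e_i|+2a_i|e|$ in absolute value, so its $L^2$ norm is at most $5\lambda\sqrt{a_i}$. Subtracting the average does not increase an $L^2$ norm. Applying this at time $6$, and using $f=(P-J)(q-b)$, we get
\begin{equation}\label{eq:coord}
\nm{q_i-b_i}_2\le K\lambda\sqrt\alpha,\qquad \nm{f_i}_2\le K\lambda^2\sqrt\alpha .
\end{equation}

\smallskip\noindent{\em Step 4: the drift.}
Say that a pair $(u,v)$ of random vectors has {\em size $\beta$} if
\[
\nm{u_i}_2\le K\alpha,\qquad \nm u_4\le K\sqrt\alpha,\qquad \nm{v_i}_2\le K\beta\sqrt\alpha,\qquad \nm v_4\le K\beta .
\]
For such a pair, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\E|Q_i(u,v)|\le K\beta^2\alpha,\qquad \E\bigl(|v_i||v|^2\bigr)\le K\beta^3\sqrt\alpha .
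\end{equation}
Let $x$ be a uniform vertex and $y$ a uniform neighbour of $x$, chosen independently of the process. By \eqref{eq:Jxi}, \eqref{eq:b}, \eqref{eq:four} and \eqref{eq:coord}, the pairs $(b,f(x))$ and $(b,J\xi)$ have size $\lambda^2$. Since $\lambda^2\le\sqrt\alpha$, the pair $(b+f(x),\,q(y)-b-f(x))$ has size $\lambda$.

Condition on $X^{(6)}$, and apply Lemma~\ref{lem:identity} to the neighbours of $x$. The average of $q$ over these neighbours is $b+f(x)$. By~\eqref{eq:holder},
\[
\bigl|\E JH_i(p^{(7)})-\kappa\,\E JH_i(b+f)\bigr|\le K\Bigl(\frac{\lambda^2\alpha}d+\frac{\lambda^3\sqrt\alpha}{d^2}\Bigr)\le K\lambda^4\alpha .
\]
Now expand $H_i(b+f)$ and $H_i(a^{(7)})=H_i(b+J\xi)$ by~\eqref{eq:expand}. The linear terms average to zero, because $Jf=0$ and $\E(J\xi\mid X^{(6)})=0$. By~\eqref{eq:holder}, both $\E JH_i(b+f)$ and $\E H_i(a^{(7)})$ are within $K(\lambda^4\alpha+\lambda^6\sqrt\alpha)\le K\lambda^4\alpha$ of $\E H_i(b)$. Hence $|\E R_i(X^{(7)})|\le K\lambda^4\alpha$.
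\end{proof}

Lemma~\ref{lem:smooth} concerns expectations only, so we also need concentration for the functions $\M^lR_i$. Call a function $g$ of the configuration {\em $(i,N)$-local} if
\[
g(X)=\E_Y\,\varphi\bigl(X(Y_1),\dots,X(Y_N)\bigr),
\]
where $Y$ and $\varphi$ are as follows. The tuple $Y=(Y_1,\dots,Y_N)$ is random, and each $Y_j$ is uniform on $V$. The entries need not be independent. The function $\varphi$ satisfies $|\varphi|\le1$, and it vanishes unless one of its arguments is opinion $i$.

The function $a_i$ is $(i,1)$-local. Both $JH_i(p)$ and $H_i(a)$ are $(i,3)$-local, with
\[
\varphi(c_1,c_2,c_3)=\one[c_2=c_3=i]-\one[c_1=i,\ c_2=c_3].
\]
For the first, $Y$ consists of three independent neighbours of a uniform vertex. For the second, it consists of three independent uniform vertices.

If $g$ is $(i,N)$-local, then $\M g$ is $(i,3N)$-local. To see this, replace each $Y_j$ by its three samples, using the same samples for repeated vertices, and compose $\varphi$ with the voting rule. The new entries are uniform because $G$ is regular, and the rule always outputs a sampled opinion.

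We use Finner's inequality~\cite{Fin}, in the manner of the read-$k$ tail bounds of~\cite{GLSS}. It states the following. Let $(Z_y)_{y\in V}$ be independent, and for each member $Y$ of a finite family of subsets of $V$ let $g_Y\ge0$ depend only on $(Z_y)_{y\in Y}$. If $w_Y\ge0$ and $\sum_{Y\ni y}w_Y\le1$ for every $y$, then $\E\prod_Yg_Y^{w_Y}\le\prod_Y(\E g_Y)^{w_Y}$.

\begin{lemma}\label{lem:local}
Let $g$ be $(i,N)$-local, and let $X'$ be obtained from $X$ by one round. For $|s|\le n/(2N)$,
\[
\E\exp\bigl(s(g(X')-\M g(X))\bigr)\le\exp(2s^2N^2a_i/n).
\]
\end{lemma}

\begin{proof}
For each tuple $Y$ let $\varphi_Y=\varphi(X'(Y_1),\dots,X'(Y_N))$ and $w_Y=(n/N)\Prob(Y)$. A given vertex occurs in the random tuple with probability at most $N/n$, so these weights satisfy Finner's condition. The opinions $X'(y)$ are independent. Apply the inequality to $g_Y=\exp\bigl((sN/n)(\varphi_Y-\E\varphi_Y)\bigr)$, and then use~\eqref{eq:mgf}. The expectation in the lemma is at most
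\[
\exp\Bigl(\frac{s^2N}n\sum_Y\Prob(Y)\,\E\varphi_Y^2\Bigr).
\]
The sum is at most the probability that some $Y_j$ has opinion $i$ in $X'$. This is at most $N\M a_i\le2Na_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:acc3}]
We use a telescoping device which goes back to Gordin~\cite{Gor}. Fix $i$ and put $\psi=\sum_{l=0}^6\M^lR_i$, so that $R_i=\M^7R_i+\psi-\M\psi$. For $t\ge1$,
\begin{align*}
a_i^{(t)}-a_i^{(0)}-\kappa\sum_{s<t}H_i(a^{(s)})
={}&\sum_{s<t}\M^7R_i(X^{(s)})+\psi(X^{(0)})-\M\psi(X^{(t-1)})\\
&+\sum_{s=1}^{t}\bigl(a_i^{(s)}-\M a_i(X^{(s-1)})\bigr)
+\sum_{s=1}^{t-1}\bigl(\psi(X^{(s)})-\M\psi(X^{(s-1)})\bigr).
\end{align*}
Let $t\le\min\{T,\sigma\}$, so that $m^{(s)}\le2\alpha$ for all $s<t$. By Lemma~\ref{lem:smooth}, the first sum on the right is at most $KT\lambda^4\alpha\le K\lambda^2\sqrt\alpha$ in absolute value. By~\eqref{eq:crude}, the next two terms satisfy the same bound.

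The function $\psi$ is a linear combination of fourteen local functions, with coefficients of absolute value at most $1$ and with $N\le3^7$. Apply Lemmas~\ref{lem:local} and~\ref{lem:mart} to each of these and to $a_i$, setting the increments to zero after time $\sigma$. Here $v=K\alpha/n$ and $b=K/n$. With probability at least $1-30n^{-5}$, the last two sums are at most $K\sqrt{(\log n)/n}$ in absolute value for all such $t$. A union bound over $i$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We construct graphs on which the second largest opinion overtakes the largest. Each is described by a symmetric matrix $\Phi$ on a finite set $\mathcal B$ of equal blocks. This acts on functions by $\Phi f(b)=|\mathcal B|^{-1}\sum_{b'}\Phi(b,b')f(b')$, and $\|\Phi\|$ denotes its $L^2$ operator norm. In this section all parameters are fixed and $n\to\infty$.

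\begin{lemma}\label{lem:graph}
Let $\Phi$ be symmetric and rational, with zero row sums and entries at least $-1$, and let $\|\Phi\|<\lambda$. There are arbitrarily large regular graphs, divided into equal blocks indexed by $\mathcal B$, with absolute second eigenvalue at most $\lambda$, such that $(P-J)f=\Phi f$ whenever $f$ is constant on blocks.
\end{lemma}

\begin{proof}
Choose a positive integer $D$ such that $w(b,b')=D(1+\Phi(b,b'))$ is always an integer. Let $D'=\max w$ and $\nu=2D'l+1$, with $l$ large. For each value of $w$, let $\Sigma_w\subseteq\mathbb Z_\nu\setminus\{0\}$ be the union of $wl$ pairs $\{z,-z\}$, chosen at random without replacement. By Hoeffding's inequality and a union bound, we can fix these sets so that
\[
\sum_{z\in\Sigma_w}\cos(2\pi jz/\nu)=O(\sqrt{\nu\log\nu})\qquad\text{for all }w\text{ and all }j\in\mathbb Z_\nu\setminus\{0\}.
\]
On $\mathcal B\times\mathbb Z_\nu$, join $(b,z)$ to $(b',z')$ if $z-z'\in\Sigma_{w(b,b')}$. This graph is simple and regular, of degree $2lD|\mathcal B|$. On functions constant on blocks, $P-J$ acts as $\Phi$. On their orthogonal complement, the Fourier bound shows that it has norm $o(1)$.
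\end{proof}

\paragraph{Parameters.}
We choose absolute constants in this order: a small rational $\tau$, a large $L$, and a small $\bar\alpha$. The constants $K$ below do not depend on them. Let $M$ be the least perfect square with $1/M\le\min\{\bar\alpha,\alpha_*/2\}$, and put $\alpha=1/M$. We choose a rational $\lambda\le\lambda_*$, within a factor $2$ below the value in the following table.
\[
\begin{array}{llll}
\text{Case}&\text{Applies to}&\text{Value}&\Theta\\ \hline
\text{I}&\text{two samples, }\lambda_*<2L\alpha^{3/2}&\lambda_*/(2L^2)&\lambda\sqrt\alpha\\
\text{II}&\text{two samples, }\lambda_*\ge2L\alpha^{3/2}&\min\{\lambda_*,\alpha\}&\lambda^2/\alpha\\
\text{III}&\text{three samples}&\min\{\lambda_*,\alpha^{1/4}/10\}&\lambda^2\sqrt\alpha
\end{array}
\]
In Case I we have $\lambda\le\alpha^{3/2}/L$, and in Case II we have $L\alpha^{3/2}\le\lambda\le\alpha$. In every case $\Theta\le\alpha$, and $\Theta$ is at least an absolute constant times $\min\{\alpha_*,\Theta_*\}$. Put $\delta=\tau\Theta/256$ in Cases I and II, and $\delta=\Theta/4000$ in Case III.

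\paragraph{The initial configuration.}
Opinion $1$ occupies a set $V_1$ of measure $\alpha+\delta$, and opinion $2$ occupies a set $V_2$ of measure $\alpha$. A set $U$ of measure $1/2$ is divided into $U_1,\dots,U_M$, each of measure $\alpha/2$ and each with its own opinion. The remaining set $W$ is divided among opinions of measure at most $\alpha/4$. All measures are rational, so we can take every set used below to be a union of blocks.

We shall prove the following in each case.
\begin{quote}
$(*)$ At some fixed time, with probability $1-o(1)$, opinion $2$ has frequency in $[0.8\alpha,2\alpha]$ and leads every other opinion by at least $\delta$.
\end{quote}
This implies the theorem. If opinion $1$ wins with probability at most $2/3$, the initial configuration is the required example. Otherwise opinion $2$ wins with probability less than $1/3$. Then for large $n$, one of the configurations described in $(*)$ gives opinion $2$ a winning probability of at most $2/3$, and that configuration is the required example.

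\paragraph{Two matrices.}
Let $\phi_S=\one_S-\pi(S)$, and put
\[
N_{S,S'}(x,y)=\phi_S(x)\phi_{S'}(y)+\phi_{S'}(x)\phi_S(y).
\]
This has zero row sums, entries at least $-2\max\{\pi(S),\pi(S')\}$, and norm at most $2\sqrt{\pi(S)\pi(S')}$. For $S$ disjoint from $V_1\cup V_2$,
\begin{equation}\label{eq:inner}
\langle\one_{V_1}-\one_{V_2},\phi_{V_1}\rangle=(\alpha+\delta)(1-\delta)\in[\alpha,1.1\alpha],\qquad
\langle\one_{V_1}-\one_{V_2},\phi_S\rangle=-\delta\pi(S).
\end{equation}

For $S$ disjoint from $U$, divide $S$ into equal parts $S_1,\dots,S_M$. Put
\[
\Gamma_S(x,y)=\Gamma_S(y,x)=M\one[j=l]-1\qquad(x\in S_j,\ y\in U_l),
\]
and let all other entries be zero. This also has zero row sums. On $S_j$, the function $\Gamma_Sf$ equals half the difference between the averages of $f$ over $U_j$ and over $U$. By Cauchy--Schwarz and symmetry, $\|\Gamma_S\|\le\sqrt{\pi(S)/2}$. We also have
\begin{equation}\label{eq:gamma}
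|\Gamma_SX^{(0)}|=\tfrac12\sqrt{1-1/M}\in[1/3,1/2]\qquad\text{on }S.
\end{equation}

\paragraph{Two samples.}
Let $t_0=\lfloor\tau/\alpha\rfloor\ge\tau/(2\alpha)$. While $m\le2\alpha$, the expected fraction of vertices changing opinion in a round is at most $\|p\|_2^2\le3\alpha$. By Lemma~\ref{lem:drift}, the expected fraction entering or leaving a given opinion is at most $15\alpha^2$. By Hoeffding's inequality, with probability $1-o(1)$ these fractions and the new frequencies are all within $o(1)$ of their conditional expectations in each of the first $t_0$ rounds.

We work on this event. By induction, for $t\le t_0$ we have $m^{(t)}\le2\alpha$ and
\begin{equation}\label{eq:stable}
\pi(A_i^{(t)}\triangle A_i^{(0)})\le16\tau\alpha,\qquad
\|X^{(t)}-X^{(0)}\|_2\le K\sqrt\tau,\qquad
\|h^{(t)}-h^{(0)}\|_2\le K\sqrt\tau\,\alpha .
\end{equation}
For the last bound, note that $h$ changes by at most $16\tau\alpha$ at a vertex which keeps its opinion, and by at most $2\alpha$ at any other. We claim that in Cases I and II the errors~\eqref{eq:r} satisfy
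\begin{equation}\label{eq:gain}
r_2^{(t)}-r_1^{(t)}\ge\alpha\Theta/32\qquad(t\le t_0).
\end{equation}

In Case I take $\Phi=\mu N_{V_1,U}$ with $\mu=\lambda/(2\sqrt\alpha)$. This satisfies the hypotheses of Lemma~\ref{lem:graph}. The function $h^{(0)}$ equals $\alpha/2$ on $U$, is at most $\alpha/4$ on $W$, and is at most $2\alpha$ elsewhere. Therefore
\[
\langle\phi_U,h^{(0)}\rangle\ge\alpha/16-K\alpha^2,\qquad |\langle\phi_{V_1},h^{(0)}\rangle|\le K\alpha^2 .
\]
By~\eqref{eq:inner},
\[
\langle\one_{V_1}-\one_{V_2},(P-J)h^{(0)}\rangle\ge\mu\alpha^2/20=\lambda\alpha^{3/2}/40 .
\]
By~\eqref{eq:stable} and Lemma~\ref{lem:spec}, the corresponding inner product at time $t$ differs from this one by at most $K\sqrt\tau\lambda\alpha^{3/2}$. The remaining terms of $r_2-r_1$ contribute at least $-2\lambda^2\ge-2\lambda\alpha^{3/2}/L$. Hence $r_2-r_1\ge(1/20-K\sqrt\tau-2/L)\lambda\alpha^{3/2}$, which gives~\eqref{eq:gain}.

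In Case II take $\Phi=\mu\Gamma_{V_1}$ with $\mu=\lambda/\sqrt\alpha$. Again Lemma~\ref{lem:graph} applies. Since $V_1$ carries a single opinion, $e^{(0)}$ vanishes outside $V_1$. On $V_1$ we have $\mu/3\le|e^{(0)}|\le\mu/2$, by~\eqref{eq:gamma}. Also $\|e^{(t)}-e^{(0)}\|_2\le K\sqrt\tau\lambda$. So at time $t$,
\begin{align*}
\|\one_{A_1}e\|_2&\ge\tfrac\mu3\sqrt{(1-16\tau)\alpha}-K\sqrt\tau\lambda\ge\lambda/4,\\
\|\one_{A_2}e\|_2&\le\tfrac\mu2\sqrt{16\tau\alpha}+K\sqrt\tau\lambda\le\lambda/8 .
\end{align*}
By~\eqref{eq:r}, $r_2-r_1\ge\frac3{64}\lambda^2-2\alpha\lambda^2-4\lambda(2\alpha)^{3/2}$. Since $\lambda\ge L\alpha^{3/2}$, this is at least $\lambda^2/32$, which is~\eqref{eq:gain}.

Now let $D=a_2-a_1$. We have $H_2(a)-H_1(a)=\omega D$, where $\omega=a_1+a_2-|a|^2\in[0,3\alpha]$. Thus
\[
D^{(t+1)}\ge(1+\omega^{(t)})D^{(t)}+\alpha\Theta/32-o(1).
\]
Iterating from $D^{(0)}=-\delta$ gives
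\[
D^{(t_0)}\ge-(1+3\alpha)^{t_0}\delta+t_0\alpha\Theta/32-o(1)\ge-2\delta+4\delta-o(1)\ge\delta .
\]
By~\eqref{eq:stable}, at this time $0.9\alpha\le a_2\le1.1\alpha$, and $a_j\le0.6\alpha$ for $j\ge3$. This proves $(*)$.

\paragraph{Three samples.}
Here one round is enough. Choose $S\subseteq W$ of measure $s=\lambda^2/9$, and take
\[
\Phi=\tfrac12\Gamma_S+\alpha^{-1/2}N_{V_1,S}.
\]
Its entries are at least $-1$, and its norm is at most $\frac12\sqrt{s/2}+2\sqrt{1.1s}<\lambda$. So Lemma~\ref{lem:graph} applies, and initially $e=\Phi X^{(0)}$.

On $S$, the first summand of $\Phi$ contributes to $e$ a vector of length at least $1/6$, by~\eqref{eq:gamma}. The second contributes one of length at most $K\sqrt\alpha$. Hence $|e|\ge1/7$ on $S$. Opinions $1$ and $2$ do not occur in $S\cup U$, so $\Gamma_S$ does not affect $e_1$ or $e_2$. By~\eqref{eq:inner},
\[
e_1-e_2=\alpha^{-1/2}\bigl((\alpha+\delta)(1-\delta)\phi_S-s\delta\,\phi_{V_1}\bigr).
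\]
This is at least $\sqrt\alpha/2$ on $S$, and at least $-2s\sqrt\alpha$ everywhere. Therefore
\[
\langle e_1-e_2,|e|^2\rangle\ge s\sqrt\alpha/98-2s\sqrt\alpha\,\lambda^2\ge\Theta/900 .
\]
By~\eqref{eq:one},
\[
\E\bigl(a_2^{(1)}-a_1^{(1)}\bigr)\ge-2\delta-16\lambda^2\alpha+\Theta/900\ge2\delta .
\]
Also by~\eqref{eq:one}, the expected change of each frequency is at most $4\alpha^2+8\lambda^2\alpha+2\lambda^2\sqrt\alpha\le\alpha/20$ in absolute value. Hoeffding's inequality now gives $(*)$ at time $1$. This completes the proof of Theorem~\ref{thm:lower}. \qed

\end{document}
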